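\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\theoremstyle{definition}
\newtheorem{defn}[thm]{DEFINITION}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\tr}{{\rm Tr}}
\newcommand{\e}{\varepsilon}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\wt}{\widetilde}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\title[Gaussian purifications are not optimal]
{The failure of Gaussian optimality for the entanglement of purification in finite Fermion and Boson systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rho$ be a Gaussian state of finitely many Fermionic or Bosonic modes shared by two parties. Its entanglement of purification $E_P(\rho)$ is the least entanglement of a pure state extending $\rho$. Computations for free fields minimize over Gaussian pure states only, and Windt, Jahn, Eisert and Hackl conjectured that nothing is lost by this.

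We disprove the conjecture for both statistics. The counterexamples are tensor powers of a two-mode Gibbs state whose antisymmetric mode has a small occupation $q$. We first show that Gaussian purifications improve on the trivial one by only $o(\sqrt q)$ per copy, uniformly in the number of copies and of ancillary modes. We then construct non-Gaussian purifications that improve on it by $c\sqrt q$ per copy, with $c>0$. The construction is related to Wolfe's Lemma on line segments of Gaussian states. For Fermions we give explicit parameters. We also show that a single Fermionic copy gains only $o(\sqrt q)$, so that $E_P$ is not additive on these states.
\end{abstract}

\maketitle

\centerline{Keywords: Entanglement of purification, Gaussian states, Fermions, Bosons}
\centerline{Subject Classification Numbers: 81P42, 81V74, 81V73}

\section{Introduction}

Terhal, Horodecki, Leung and DiVincenzo \cite{THLD} introduced the entanglement of purification as a measure of all the correlations, classical and quantum, in a bipartite state. Its regularization is the rate at which entanglement is used up in preparing the state with negligible communication. It later became important in quantum field theory through the proposal \cite{NDHSZ,TU} that in holographic theories it is given by the cross section of the entanglement wedge. It is defined by a non-convex minimization, and computations for free fields \cite{BJTU,BTU,CHH} carry out this minimization over Gaussian states only. In this paper we show that this restriction can give the wrong answer.

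We treat both statistics together. Put $\e=-1$ for Fermions and $\e=1$ for Bosons. A system $F$ of $N$ modes is given by annihilation operators $z_1,\dots,z_N$ on a Fock space, with
\begin{equation}\label{CR}
z_jz_k^*-\e z_k^*z_j=\delta_{j,k}\quad{\rm and}\quad z_jz_k-\e z_kz_j=0\ .
\end{equation}
Let $\cV_F$ be the complex span of the $z_j$ and $z_j^*$. Any $N$ elements of $\cV_F$ satisfying \eqref{CR} form a {\em canonical family} for $F$. Fermionic states are always taken to be even, and Fermionic systems are combined by the graded tensor product. We use the same symbol for a state and its density matrix, $S$ is the von Neumann entropy, and logarithms are natural.

A state is {\em Gaussian} if, after a displacement in the Bosonic case, it is a product of one-mode Gibbs states for some canonical family. Pure factors are allowed. If these modes have mean occupations $\nu_j$, the entropy is $\sum_j h(\nu_j)$, where
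\begin{equation}\label{HDEF}
h(\nu):=-\nu\log\nu+\e(1+\e\nu)\log(1+\e\nu)\ .
\end{equation}
The function $h$ is concave, and $h(\nu)$ is the largest entropy of a one-mode state with mean occupation $\nu$. Marginals of Gaussian states are Gaussian.

\begin{defn}
Let $\rho$ be a state of a bipartite system $AB$. A {\em purification} of $\rho$ is a pure state $\Psi$ of $AA'BB'$ with marginal $\rho$ on $AB$, where $A'$ and $B'$ are further finite systems of modes with the same statistics. The {\em entanglement of purification} and its regularization are
$$
E_P(\rho):=\inf_\Psi S(AA')\quad{\rm and}\quad E_P^\infty(\rho):=\lim_{n\to\infty}\frac1nE_P(\rho^{\otimes n})\ .
$$
For Gaussian $\rho$, $E_P^G(\rho)$ denotes the infimum over Gaussian purifications, with any number of ancillary modes. For qubits, $E_P$ is defined with arbitrary finite dimensional $A'$ and $B'$.
\end{defn}

Two questions about these quantities concern us.

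\smallskip
\noindent{$\bullet$} Is $E_P(\rho)=E_P^G(\rho)$ for every Gaussian state $\rho$?

\smallskip
\noindent{$\bullet$} Is $E_P^\infty(\rho)=E_P(\rho)$, at least for Gaussian states?
\smallskip

An affirmative answer to the first, for Bosons and for Fermions, is the {\em Gaussian optimality conjecture} of Windt, Jahn, Eisert and Hackl \cite{WJEH}. They supported it with numerical work on small Fermion systems and with a local optimality argument. Recent results for Bosons point the same way: Gaussian optimality has been established for the entanglement of formation \cite{A26,GA26}, and the entropy photon-number inequality has been proved \cite{OAI}. For Fermions, parity superselection is known to cause failures of additivity \cite{SNSEL}, but it is not the cause of the effect found here, which also occurs for Bosons.

The closest earlier work on the second question is that of Chen and Winter \cite{CW12}. They proved, in finite dimensions, that
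\begin{equation}\label{CHENWINTER}
E_P^\infty\Big(\sum_j\pi_j\rho_j\Big)\le\sum_j\pi_jE_P^\infty(\rho_j)+\chi\ ,
\end{equation}
where $\chi$ is the Holevo quantity of the ensemble. Combining this with numerical values of $E_P$ for Werner states, they obtained strong evidence against additivity. We also use an observation of Christandl and Winter \cite{CW05}: if $\rho$ is supported on the symmetric subspace, then $E_P(\rho)=S(A)$.

To exploit \eqref{CHENWINTER} one needs convex decompositions of a Gaussian state. Write $\rho_Q$ for the gauge invariant Gaussian Fermion state whose {\em symbol}, or one-particle density matrix, is $Q$, where $0\le Q\le1$.

\begin{lm}[Wolfe's Lemma \cite{W75}, in the form given in \cite{C26}]\label{WOLFE}
Let $0<\theta<1$. The state $(1-\theta)\rho_{Q_0}+\theta\rho_{Q_1}$ is a gauge invariant Gaussian state if and only if $Q_1-Q_0$ has rank at most one.
\end{lm}

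Carlen \cite{C26} makes these segments the basis of a structure theory for quantum operations that preserve Gaussian states. He also uses them to build measure-and-prepare operations that preserve Gaussian states although their action on symbols is not affine. The segments, which we take from \cite{C26}, illustrate that a Gaussian state can conceal a classical random variable on which its symbol depends. A general purification can give such a variable to both parties and let them act on it. We shall see that a Gaussian purification cannot imitate this.

\begin{defn}\label{STATEDEF}
Let $A$ and $B$ be single modes $a$ and $b$, and put $s=(a+b)/\sqrt2$ and $d=(a-b)/\sqrt2$. For $0<q<p$, with $p+q<1$ in the Fermionic case, $\rho_{p,q}$ is the product of the Gibbs states of $s$ and $d$ with mean occupations $p$ and $q$. We write
$$
r:=\frac{p+q}2\quad{\rm and}\quad\kappa_\nu:=\sqrt{\nu(1+\e\nu)}\ .
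$$
\end{defn}

Thus $\rho_{p,q}^{\otimes n}$ is a Gibbs state of free particles hopping across the rungs of a ladder, whose legs are the two parties. Each of $a$ and $b$ has mean occupation $r$. The trivial purification, in which $A'$ is empty, is Gaussian and has entanglement $nh(r)$. Our main result is the following.

\begin{thm}\label{MAIN}
Fix either statistics, and fix $p>0$, with $p<1$ for Fermions. There are a constant $c>0$ and a function $\delta(q)$, with $\delta(q)/\sqrt q\to0$ as $q\downarrow0$, such that for all sufficiently small $q$:

\smallskip
\noindent{\it (1)} For every $n\geq1$, $\ E_P^G(\rho_{p,q}^{\otimes n})\geq n\big(h(r)-\delta(q)\big)$.

\smallskip
\noindent{\it (2)} $E_P^\infty(\rho_{p,q})\le h(r)-c\sqrt q$.

\smallskip
\noindent Consequently the Gaussian optimality conjecture is false for Fermions and for Bosons. For all small $q$, and then all large $n$,
$$
E_P^G(\rho_{p,q}^{\otimes n})-E_P(\rho_{p,q}^{\otimes n})\geq\tfrac12\,c\sqrt q\;n\ .
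$$
\end{thm}

For Fermions the bounds are simple enough to yield a specific counterexample.

\begin{thm}\label{EXPLICIT}
For Fermions, and for all $n$, $p$ and $q$ as in Definition~\ref{STATEDEF},
\begin{equation}\label{EXPLICIT1}
\frac1nE_P^G(\rho_{p,q}^{\otimes n})\geq h(r)-\frac{4p(1-p)q(1-q)}{(p-q)^2}\ .
\end{equation}
For $p=\frac12$ and $q=10^{-4}$, $E_P^G(\rho_{p,q}^{\otimes n})-E_P(\rho_{p,q}^{\otimes n})\geq3\cdot10^{-4}\,n$ for all large $n$.
\end{thm}

The same states answer the second question.

\begin{thm}\label{ONECOPY}
Fix $0<p<1$, and regard the Fermionic density matrix $\rho_{p,q}$ as a state either of two modes or of two qubits. In both cases $E_P(\rho_{p,q})=h(r)-o(\sqrt q)$ as $q\downarrow0$, and $E_P^\infty(\rho_{p,q})<E_P(\rho_{p,q})$ for all small $q$.
\end{thm}

We claim no priority for the bare fact that $E_P$ is not additive. The point of Theorem~\ref{ONECOPY} is that additivity fails for a two-mode Gaussian state, and that no numerical work is needed to see it.

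The mechanism is as follows. One always has $E_P\le\min\{S(A),S(B)\}$. At $q=0$ the two entropies agree and this bound is attained. For $q>0$, the state is the average of two states in which $S(A)-S(B)$ is of order $\pm\sqrt q$. Parties who know the sign can route the purifying system so as to pay the smaller entropy, and over many copies the signs can be shared at a lower cost than the saving. In a Gaussian purification there is no such choice of route. The purifying modes must instead be split, and splitting them costs more than it saves at first order.

Section~\ref{GAUSS} contains the lower bounds for Gaussian purifications. Section~\ref{COVER} contains the non-Gaussian construction and the proofs of Theorems~\ref{MAIN} and \ref{EXPLICIT}. Theorem~\ref{ONECOPY} is proved in Section~\ref{SINGLE}. Appendix~\ref{NORMAL} proves a known normal form in the precise version that we need.

We end with what is not settled here. Our counterexamples have many modes, and they do not conflict with the small-system numerics in \cite{WJEH}. We do not determine the least number of modes for which the conjecture fails, nor whether it fails for intervals in the vacuum of a free field. The separate conjecture in \cite{WJEH} on the number of ancillary modes needed in a Gaussian purification is not addressed.

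\section{Gaussian purifications}\label{GAUSS}

Displacements do not change entropies, so all Bosonic Gaussian states in this section are taken to be centered.

\subsection{Entropy and Gram determinants}

Let $I=(0,\infty)$ for Fermions and $I=(0,\frac12)$ for Bosons. For $t\in I$ put
$$
t':=1-\e t\quad{\rm and}\quad\tau:=tt'\ .
$$
Then $0<t<t'$, and
\begin{equation}\label{BASIC}
(t+\nu)(t'+\e\nu)=\tau+\kappa_\nu^2\ .
\end{equation}
A Gaussian state $\omega$ of a system $F$ defines an inner product on $\cV_F$ by
$$
\langle x,y\rangle_t:=\tau^{-1/2}\big(t'\omega(x^*y)+t\,\omega(yx^*)\big)\ .
$$
Let $D_t(F)$ be the Gram determinant of $(z_1,\dots,z_N,z_1^*,\dots,z_N^*)$. Representations of the entropy of the following kind are known; see \cite[Appendix A]{F26} for a recent use of one for Fermions.

\begin{lm}\label{INTREP}
$D_t(F)$ does not depend on the canonical family, and $S(\omega)=\int_I\log D_t(F)\,{\rm d}t$.
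\end{lm}

\begin{proof}
A change of canonical family preserves the non-degenerate scalar form $x^*y-\e yx^*$, so its determinant has modulus one. In a family for which $\omega$ is a product of Gibbs states, the Gram matrix is diagonal, with entries $\tau^{-1/2}(t+\nu_j)$ and $\tau^{-1/2}(t'+\e\nu_j)$. It remains to note that
$$
\int_I\log\frac{(t+\nu)(t'+\e\nu)}{tt'}\,{\rm d}t=h(\nu)\ .
$$
For Bosons the integral equals $\int_0^1\log(1+\nu/t)\,{\rm d}t$. For Fermions, add the cases $x=\nu$ and $x=1-\nu$ of
$\int_0^\infty\big[\log(1+x/t)-x\log(1+1/t)\big]{\rm d}t=-x\log x$.
\end{proof}

\subsection{Conditioning on $A$}

For the rest of this section, $\Psi$ is a Gaussian purification of $\rho_{p,q}^{\otimes n}$. The parties $A$ and $B$ consist of the modes $a_i$ and $b_i$ for $1\le i\le n$, and $C:=A'B'$. The next lemma is the Gaussian Schmidt decomposition of Botero and Reznik \cite{BR03,BR04}. It is proved in Appendix~\ref{NORMAL}.

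\begin{lm}\label{NF}
There is a canonical family for $C$ consisting of modes $u_i,v_i$, $1\le i\le n$, and possibly further modes $e_l$, with the following properties. The modes $u_i$, $v_i$ and $e_l$ have mean occupations $p$, $q$ and $0$, and
$$
\Psi(u_is_i)=\kappa_p\quad{\rm and}\quad\Psi(v_id_i)=\kappa_q\ .
$$
Apart from the occupations, these values, and their consequences under adjoints and \eqref{CR}, all two-point functions of the modes $s_i,d_i,u_i,v_i,e_l$ vanish.
\end{lm}

Give $\cV_C$ the reference inner product for which these modes and their adjoints are orthonormal. Adjoints with respect to it are denoted by $\dagger$. We call ${\rm span}(u_i^*,v_i^*)$ a {\em creation block} and ${\rm span}(u_i,v_i)$ an {\em annihilation block}. The form $x^*y-\e yx^*$ is represented by the self-adjoint unitary $J$ that equals $1$ on the creation operators and $-\e$ on the annihilation operators.

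For an operator $H$ on $\cV_C$, define $\wt Hx:=(H(x^*))^*$. Let $W$ be the matrix whose columns are a canonical family for $A'$ together with its adjoints. The map $x\mapsto x^*$ is antiunitary and permutes these columns. Therefore
\begin{equation}\label{WPROP}
|\det W^\dagger JW|=1\quad{\rm and}\quad\det W^\dagger HW=\det W^\dagger\wt HW\quad{\rm for\ all}\ H>0\ .
\end{equation}
Nothing else about $A'$ will be used. Define the positive numbers
\begin{gather*}
\alpha:=(t'+\e p)(t+q)+\tau\ ,\qquad\beta:=(t'+\e q)(t+p)+\tau\ ,\qquad\gamma:=\kappa_p\kappa_q\ ,\\
\mu:=2(t+r)\ ,\qquad\mu':=2(t'+\e r)\ .
\end{gather*}
Expanding, and using \eqref{BASIC} for $\gamma^2$, gives
\begin{equation}\label{ABG}
\alpha\beta-\gamma^2=\tau\mu\mu'\quad{\rm and}\quad\beta-\alpha=(p-q)(t'-\e t)>0\ .
\end{equation}

\begin{lm}\label{COND}
We have
\begin{equation}\label{COND1}
S(AA')=nh(r)+\int_I\log\det(W^\dagger KW)\,{\rm d}t\ .
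\end{equation}
Here $K$ is block diagonal. On each creation block and each annihilation block it equals, respectively,
\begin{equation}\label{COND2}
K^+=\frac1{\mu\sqrt\tau}\begin{pmatrix}\alpha&-\gamma\\-\gamma&\beta\end{pmatrix}
\quad{\rm and}\quad
K^-=\frac1{\mu'\sqrt\tau}\begin{pmatrix}\beta&-\gamma\\-\gamma&\alpha\end{pmatrix}\ ,
\end{equation}
while $Ke_l^*=\sqrt{t'/t}\;e_l^*$ and $Ke_l=\sqrt{t/t'}\;e_l$.
\end{lm}

\begin{proof}
Let $K$ be the Gram matrix, for $\langle\cdot,\cdot\rangle_t$, of the components of the basis of $\cV_C$ that are orthogonal to $\cV_A$. Then $D_t(AA')=D_t(A)\det(W^\dagger KW)$, and \eqref{COND1} follows from Lemma~\ref{INTREP}.

By Lemma~\ref{NF}, the triples $(a_i,u_i^*,v_i^*)$, the triples $(a_i^*,u_i,v_i)$ and the vectors $e_l^*$, $e_l$ are mutually orthogonal. Put $k=(\kappa_p,\kappa_q)^T$. Since $t'+\e t=1$, the Gram matrices of the two kinds of triple, multiplied by $\sqrt\tau$, are
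$$
\begin{pmatrix}t+r&k^T/\sqrt2\\ k/\sqrt2&{\rm diag}(t'+\e p,\,t'+\e q)\end{pmatrix}
\quad{\rm and}\quad
\begin{pmatrix}t'+\e r&\e k^T/\sqrt2\\ \e k/\sqrt2&{\rm diag}(t+p,\,t+q)\end{pmatrix}\ .
$$
The Schur complements of the upper left entries are
$$
{\rm diag}(t'+\e p,\,t'+\e q)-kk^T/\mu\quad{\rm and}\quad{\rm diag}(t+p,\,t+q)-kk^T/\mu'\ .
$$
By \eqref{BASIC} these are $\sqrt\tau K^+$ and $\sqrt\tau K^-$. The values on $e_l^*$ and $e_l$ are immediate.
\end{proof}

\subsection{The lower bound in general}

Define $\ell>0$ by $\tanh\ell=\gamma/\sqrt{\alpha\beta}$. By \eqref{ABG},
\begin{equation}\label{SINH}
\sinh\ell=\frac\gamma{\sqrt{\tau\mu\mu'}}\ .
\end{equation}
Let $K_0$ be the diagonal operator that agrees with $K$ on the $e_l$ and $e_l^*$, and that equals
$$
K_0^+:=\sqrt{\mu'/\mu}\;{\rm diag}\big(\sqrt{\alpha/\beta},\sqrt{\beta/\alpha}\big)
\quad{\rm and}\quad K_0^-:=(K_0^+)^{-1}
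$$
on the creation and annihilation blocks. Let $\Sigma$ exchange the two basis vectors in each of the $2n$ blocks and vanish on the $e_l$ and $e_l^*$. Then \eqref{ABG} and \eqref{COND2} give
\begin{equation}\label{FACTOR}
K=K_0^{1/2}e^{-\ell\Sigma}K_0^{1/2}\quad{\rm and}\quad\wt K_0=K_0^{-1}\ .
\end{equation}
Let $\Lambda$ be the largest of $\sqrt{t'/t}$ and the diagonal entries of $K_0^\pm$. For each sign, take the distance between the two diagonal entries of $K_0^\pm$, and let $g$ be the smaller of these distances. By \eqref{ABG}, $g>0$. The numbers $\ell$, $\Lambda$ and $g$ depend only on $t$, $p$, $q$ and $\e$.

We use the following form of Jensen's inequality. If $V$ is an isometry and $H>0$, then
\begin{equation}\label{JENSEN}
\log\det V^\dagger HV\geq\tr\big[V^\dagger(\log H)V\big]\ .
\end{equation}
To see this, apply the scalar inequality to each vector in an eigenbasis of $V^\dagger HV$.

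\begin{lm}\label{KEY}
For every $t\in I$, $\ \log\det(W^\dagger KW)\geq-n\min\{2\ell,\ 4\ell^2\Lambda^2/g^2\}$.
\end{lm}

\begin{proof}
Let $P$ be the orthogonal projection onto the range of $K_0^{1/2}W$. By \eqref{FACTOR} and \eqref{JENSEN},
\begin{equation}\label{KEY1}
\log\det(W^\dagger KW)\geq\log\det(W^\dagger K_0W)-\ell\,\tr[P\Sigma]\ .
\end{equation}
We show that the first term on the right controls the second.

The operator $T:=JK_0^{-1}$ is self-adjoint, and $\|T\|\le\Lambda$. Let $R$ be the orthogonal projection onto the range of $JK_0^{-1/2}W$, which is the range of $TP$. Let $\theta_j$ be the principal angles between the ranges of $P$ and $R$. Since $W^\dagger JW=(K_0^{1/2}W)^\dagger(JK_0^{-1/2}W)$, it follows from \eqref{WPROP} and \eqref{FACTOR} that
$$
1=\big(\det W^\dagger K_0W\,\det W^\dagger K_0^{-1}W\big)^{1/2}\prod_j\cos\theta_j
=\det(W^\dagger K_0W)\prod_j\cos\theta_j\ .
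$$
Therefore
$$
\log\det(W^\dagger K_0W)\geq\tfrac12\sum_j\sin^2\theta_j=\tfrac12\|(1-P)R\|_2^2\ .
$$
Since $RTP=TP$, we have $\|[P,T]\|_2^2=2\|(1-P)TP\|_2^2\le2\Lambda^2\|(1-P)R\|_2^2$. Hence
\begin{equation}\label{KEY2}
\log\det(W^\dagger K_0W)\geq\frac{\|[P,T]\|_2^2}{4\Lambda^2}\geq0\ .
\end{equation}
As $\tr[P\Sigma]\le2n$, this already gives the bound $-2n\ell$.

On each of the $2n$ blocks, $T={\rm diag}(x_1,x_2)$ with $|x_1-x_2|\geq g$. Let $Y$ equal
$(x_1-x_2)^{-1}\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$
on each block and vanish on the $e_l$ and $e_l^*$. Then $\Sigma=[T,Y]$ and $\|Y\|_2^2\le4n/g^2$, so that
$$
\tr[P\Sigma]=\tr\big[[P,T]Y\big]\le\frac{2\sqrt n}g\,\|[P,T]\|_2\ .
$$
Insert this and \eqref{KEY2} into \eqref{KEY1}, and minimize over the value of $\|[P,T]\|_2$.
\end{proof}

\begin{thm}\label{LOWER}
Part {\it (1)} of Theorem~\ref{MAIN} holds with
$$
\delta(q):=\int_I\min\{2\ell,\ 4\ell^2\Lambda^2/g^2\}\,{\rm d}t\ ,
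$$
and $\delta(q)/\sqrt q\to0$ as $q\downarrow0$.
\end{thm}

\begin{proof}
The inequality follows from Lemmas~\ref{COND} and \ref{KEY}. Since $\mu\geq2t+p$ and $\mu'\geq1$, \eqref{SINH} yields
$$
\ell\le\kappa_q\,\frac{\kappa_p}{\sqrt{tt'(2t+p)}}\ .
$$
The fraction is integrable on $I$ and does not depend on $q$, while $\kappa_q/\sqrt q\to1$. For fixed $t\in I$, $\Lambda$ and $g$ have finite positive limits as $q\downarrow0$, by \eqref{ABG}. Thus the integrand is $O(q)$ for each $t$. Dominated convergence gives $\delta(q)/\sqrt q\to0$.
\end{proof}

\subsection{The Fermionic case}

For Fermions $J=1$ and $W$ is an isometry, and there is a shorter argument with a better result.

\begin{lm}\label{FERMI}
For Fermions, $\ \log\det(W^\dagger KW)\geq-\dfrac{8n\gamma^2}{(p-q)^2(1+2t)^2}$.
\end{lm}

\begin{proof}
By \eqref{ABG} and \eqref{COND2}, $\wt K^{-1}$ is obtained from $K$ by changing the sign of $\gamma$ in each block. Define $\vartheta\in(0,\pi/2)$ by
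$$
\tan\vartheta=\frac{2\gamma}{\beta-\alpha}=\frac{2\gamma}{(p-q)(1+2t)}\ .
$$
Conjugation by a plane rotation through $\vartheta$, in the appropriate direction, also changes the sign of $\gamma$ in a block. Let $O$ be this rotation on each block, and the identity on the $e_l$ and $e_l^*$. Then $O\wt K^{-1}O^\dagger=K$, so $U:=K^{-1/2}O\wt K^{-1/2}$ is unitary. We have $W^\dagger OW=(K^{1/2}W)^\dagger U(\wt K^{1/2}W)$. The Cauchy-Schwarz inequality for Gram determinants and \eqref{WPROP} now give
$$
|\det W^\dagger OW|\le\det W^\dagger KW\ .
$$

Put $H=\frac12(O+O^\dagger)$. It equals $\cos\vartheta$ on a space of dimension $4n$, and $1$ on the complement. A matrix with positive definite Hermitian part has determinant at least as large in modulus as that of its Hermitian part. Therefore, by \eqref{JENSEN} and $\log H\le0$,
$$
\log|\det W^\dagger OW|\geq\log\det W^\dagger HW\geq4n\log\cos\vartheta\geq-2n\tan^2\vartheta\ .\qedhere
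$$
\end{proof}

\section{The covering construction}\label{COVER}

In this section $\rho:=\rho_{p,q}$. Everything applies to Fermions, to Bosons, and to the Fermionic density matrix regarded as a state of two qubits with ordinary tensor powers. The number operator is denoted by $\cN$.

\subsection{Two segments through $\rho$}

Let $\Omega$ be the vacuum vector, and write $\ket s=s^*\Omega$, and likewise for $d$, $a$ and $b$. Define
$$
X:=\kb sd+\kb ds=\kb aa-\kb bb\quad{\rm and}\quad
w:=\sqrt{\langle s|\rho|s\rangle\langle d|\rho|d\rangle}\ .
$$
For Fermions and qubits $w=\kappa_p\kappa_q$, and for Bosons $w=\sqrt{pq}\,[(1+p)(1+q)]^{-3/2}$. In all cases $w/\sqrt q$ has a positive limit as $q\downarrow0$. Fix $0<\lambda\le\frac12$.

Consider Fermions first. On the subspaces with $0$, $1$ and $2$ particles,
\begin{equation}\label{TWOMODE}
\rho_Q=\det(1-Q)\ \oplus\ \big(Q-(\det Q)1\big)\ \oplus\ \det Q\ .
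\end{equation}
This is affine along lines of rank one, as in Lemma~\ref{WOLFE}. Take $Q=p\kb ss+q\kb dd$, so that $\rho_Q=\rho$. Put $\eta_\pm:=\sqrt\lambda(\kappa_p\ket s\pm\kappa_q\ket d)$ and $E_\pm:=\kb{\eta_\pm}{\eta_\pm}$. We have
$$
\langle\eta_\pm,Q^{-1}\eta_\pm\rangle=\lambda(2-p-q)\le1\quad{\rm and}\quad
\langle\eta_\pm,(1-Q)^{-1}\eta_\pm\rangle=\lambda(p+q)\le1\ .
$$
Hence all four of the operators $Q\pm E_+$ and $Q\pm E_-$ are symbols, and $\rho$ is the midpoint of two segments of Gaussian states. Pair the ends of these segments crosswise. Since $E_+$ and $E_-$ have the same diagonal, the changes in the determinants in \eqref{TWOMODE} cancel, and
$$
\tfrac12\big(\rho_{Q+E_\pm}+\rho_{Q-E_\mp}\big)=\rho\pm\lambda wX\ .
$$
The right side makes sense in all three cases, and we take it as a definition.

\begin{lm}\label{PM}
The operators $\rho_\pm:=\rho\pm\lambda wX$ are states with average $\rho$. They commute with $\cN$, they satisfy $\rho_\pm\geq\frac12\rho$, and $\rho_\pm(\cN)=p+q$. The marginal of $\rho_+$ on $B$ and the marginal of $\rho_-$ on $A$ have entropy at most $h(r-\lambda w)$. Finally,
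\begin{equation}\label{PM1}
\rho_\pm=\rho^{1/4}Y_\pm\rho^{1/4}\ ,\quad{\rm where}\quad
Y_\pm:=\rho^{1/2}\pm\lambda\sqrt w\,X\quad{\rm and}\quad\|Y_\pm\|_2^2=1+2\lambda^2w\ .
\end{equation}
\end{lm}

\begin{proof}
The vectors $\ket s$ and $\ket d$ are eigenvectors of $\rho$. Hence $\rho^{1/4}X\rho^{1/4}=\sqrt w\,X$ and $\rho_\pm=\rho^{1/2}(1\pm\lambda X)\rho^{1/2}$. Moreover $\|X\|=1$, $\tr[X^2]=2$ and $\tr[X]=\tr[\rho^{1/2}X]=\tr[\cN X]=0$. The entropy bounds hold because $\rho_+(b^*b)=\rho_-(a^*a)=r-\lambda w$.
\end{proof}

\subsection{A purification with a shared flag}

The next theorem is a variant of \eqref{CHENWINTER}, and its proof follows the strategy of Chen and Winter. We give it in full because we need it for Bosons, and for Fermions with an even purification. A second moment estimate replaces the covering lemma of Ahlswede and Winter \cite{AW02}.

\begin{thm}\label{UPPER}
For $0<\lambda\le\frac12$, $\ E_P^\infty(\rho)\le h(r-\lambda w)+\log(1+2\lambda^2w)$.
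\end{thm}

\begin{proof}
Put $\varrho:=\rho^{\otimes n}$. For $x\in\{+,-\}^n$ put $\rho_x:=\bigotimes_i\rho_{x_i}$ and $Y_x:=\bigotimes_iY_{x_i}$. All the factors are even.

\smallskip
\noindent{\it Step 1: a short list of signs.}
Let $M:=\lceil n(1+2\lambda^2w)^n\rceil$. Choose $x^1,\dots,x^M$ independently and uniformly, and put $\sigma:=M^{-1}\sum_j\rho_{x^j}$. By H\"older's inequality, $\|\varrho^{1/4}Y\varrho^{1/4}\|_1\le\|Y\|_2$ for every Hilbert-Schmidt operator $Y$. The $Y_{x^j}$ are independent with mean $\varrho^{1/2}$. Therefore \eqref{PM1} gives
$$
{\mathbb E}\,\|\sigma-\varrho\|_1^2\le{\mathbb E}\,\Big\|\frac1M\sum_jY_{x^j}-\varrho^{1/2}\Big\|_2^2
\le\frac{(1+2\lambda^2w)^n}M\le\frac1n\ .
$$
Fix a list for which $\|\sigma-\varrho\|_1\le n^{-1/2}$.

\smallskip
\noindent{\it Step 2: an exact purification.}
Since $\sigma\geq2^{-n}\varrho$, the operator $L:=\varrho^{1/2}\sigma^{-1/2}$ is bounded. Define
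$$
Z_j:=M^{-1/2}\rho_{x^j}^{1/2}\quad{\rm and}\quad Z_j':=LZ_j\ .
$$
These operators commute with $\cN$, and $\sum_jZ_j'Z_j'^*=\varrho$. By the Powers-St\o rmer inequality \cite{PS70},
\begin{equation}\label{CLOSE}
\sum_j\|Z_j'-Z_j\|_2^2=\|\varrho^{1/2}-\sigma^{1/2}\|_2^2\le\|\varrho-\sigma\|_1\le n^{-1/2}\ .
\end{equation}

Let $C_i$ be a copy of the $i$th pair of modes, with a mirror mode $\hat z$ for each mode $z$. For a Hilbert-Schmidt operator $Z$ commuting with $\cN$, let
$$
\ket Z:=Z\exp\Big(\sum_zz^*\hat z^*\Big)\Omega\ ,
$$
where the sum is over all $2n$ modes of $AB$. This is the usual vectorization of $Z$. The map $Z\mapsto\ket Z$ is isometric, and $\ket Z$ has marginal $ZZ^*$ on $AB$. The vector $\ket Z$ has the same number of particles in $AB$ as in $C_1\cdots C_n$, so in particular it is even. Define the unit vectors
$$
\Phi:=\sum_j\ket{Z_j}\otimes\ket j\quad{\rm and}\quad\Phi':=\sum_j\ket{Z_j'}\otimes\ket j\ ,
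$$
where the flags $\ket j$ are orthonormal even vectors of an auxiliary system. By \eqref{CLOSE}, $\|\Phi-\Phi'\|\le n^{-1/4}$.

Let each of $A'$ and $B'$ consist of a flag register and $n$ slots of two modes. Apply the following even isometry to $\Phi'$. It writes $j$ into both flag registers. Given $j$, it puts $C_i$ into the $i$th slot of $A'$ if $x_i^j=+$, and into the $i$th slot of $B'$ if $x_i^j=-$. Unused slots are in the vacuum. The result is a purification $\Psi$ of $\varrho$.

\smallskip
\noindent{\it Step 3: its entanglement.}
Put $\pi_j:=\|Z_j'\|_2^2$. Let $\omega_{ij}'$ be the state, given $j$, of the three modes formed by $A_i$ and the $i$th slot of $A'$. Since $B'$ holds a copy of $j$, the marginal of $\Psi$ on $AA'$ is block diagonal in $j$. By subadditivity,
$$
S(AA')\le\log M+\sum_{i,j}\pi_jS(\omega_{ij}')\ .
$$
Define a state of a classical sign and three modes by
$$
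\omega':=\frac1n\sum_{i,j}\pi_j\kb{x_i^j}{x_i^j}\otimes\omega_{ij}'\ .
$$
Write $\bar S(\omega')$ for its entropy minus the entropy of the sign. By concavity,
\begin{equation}\label{PERSITE}
\frac1nS(AA')\le\frac{\log M}n+\bar S(\omega')\ .
\end{equation}

Let $\omega$ be obtained from $\Phi$ by the same quantum operation that produces $\omega'$ from $\Phi'$. Then $\|\omega-\omega'\|_1\le2n^{-1/4}$. Each $\ket{Z_j}$ is a product over $i$ of purifications of the states $\rho_{x_i^j}$. Hence, given the sign $+$, $\omega$ is the marginal on $A_iC_i$ of a purification of $\rho_+$, and its entropy is that of $\rho_+$ on $B$. Given the sign $-$, its entropy is that of $\rho_-$ on $A$. Lemma~\ref{PM} gives $\bar S(\omega)\le h(r-\lambda w)$.

Both $\omega$ and $\omega'$ have mean particle number at most $2(p+q)$. On the set of such states, which does not depend on $n$, the entropy is uniformly continuous in the trace norm; see \cite{Wi16} for the Bosonic case. Thus $\bar S(\omega')\le h(r-\lambda w)+o(1)$. Now let $n\to\infty$ in \eqref{PERSITE}.
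\end{proof}

\subsection{Proofs of Theorems~\ref{MAIN} and \ref{EXPLICIT}}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
Part {\it (1)} is Theorem~\ref{LOWER}. For part {\it (2)}, note that $h'(r)=\log((1+\e r)/r)>0$, since $r<\frac12$ for Fermions. By Theorem~\ref{UPPER} and the concavity of $h$,
$$
E_P^\infty(\rho)\le h(r)-\lambda w\big(h'(r)-2\lambda\big)\ .
$$
The choice $\lambda=\frac14\min\{h'(r),2\}$ gives
\begin{equation}\label{GAIN}
E_P^\infty(\rho)\le h(r)-\tfrac18\,w\,h'(r)\min\{h'(r),2\}\ .
\end{equation}
As $q\downarrow0$, both $h'(r)$ and $w/\sqrt q$ have positive limits. This proves {\it (2)}, also for qubits. The last statement follows as soon as $\delta(q)<\frac12c\sqrt q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{EXPLICIT}]
Insert Lemma~\ref{FERMI} into \eqref{COND1}, and use $\int_0^\infty(1+2t)^{-2}{\rm d}t=\frac12$. This gives \eqref{EXPLICIT1}. For $p=\frac12$ and $q=10^{-4}$, the term subtracted in \eqref{EXPLICIT1} is less than $4.01\cdot10^{-4}$. Also $w>4.99\cdot10^{-3}$ and $1.09<h'(r)<2$, so the term subtracted in \eqref{GAIN} exceeds $7.4\cdot10^{-4}$.
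\end{proof}

\section{A single copy}\label{SINGLE}

We use two known results. First, for a state of two qubits, the infimum defining $E_P$ is attained with $A'=B'=\C^{16}$ \cite{ILW,THLD}. Second, consider a finite dimensional state with
$$
I(A':B'|A):=S(AA')+S(AB')-S(A)-S(AA'B')=0\ .
$$
By the theorem of Hayden, Jozsa, Petz and Winter \cite{HJPW}, the Hilbert space of $A$ then decomposes as $\bigoplus_jL_j\otimes R_j$, and the state has the form $\bigoplus_j\pi_j\,\omega_{A'L_j}\otimes\omega_{R_jB'}$.

Write $q=y^2$. The two-qubit purifications of $\rho_{p,q}$ with $A'=B'=\C^{16}$ are
$$
\Psi(y,f)=\sqrt{1-y^2}\Big(\sqrt{1-p}\,\ket{00}f_0+\sqrt p\,\ket sf_1\Big)
+y\Big(\sqrt{1-p}\,\ket df_2+\sqrt p\,\ket{11}f_3\Big)\ ,
$$
where $f=(f_0,f_1,f_2,f_3)$ ranges over the compact set of orthonormal frames in $A'\otimes B'$. Let $F(y,f)$ be the entropy of $\Psi(y,f)$ on $AA'$.

The function $F$ is continuously differentiable for $|y|<1$. Indeed, regard $\Psi$ as a matrix $Z$ from $BB'$ to $AA'$. Then $F$ is half the trace of the $C^1$ function $x\mapsto-x^2\log x^2$ applied to
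$\left(\begin{smallmatrix}0&Z\\Z^*&0\end{smallmatrix}\right)$. Writing $\Psi_{AA'}$ for the marginal, with its logarithm taken on its support, we have
\begin{equation}\label{DERIV}
\partial_yF=-2\,{\rm Re}\,\big\langle\partial_y\Psi,(\log\Psi_{AA'})\Psi\big\rangle\ .
\end{equation}

\begin{lm}\label{RIGID}
The minimum of $F(0,f)$ is $h(p/2)$, and $\partial_yF(0,f)=0$ at every minimizer $f$.
\end{lm}

\begin{proof}
The vector $\Psi=\Psi(0,f)$ is invariant under the exchange of $A$ and $B$. As in \cite{CW05}, this gives $S(AB')=S(BB')=S(AA')$ and $S(AA'B')=S(B)=S(A)$. Hence
$$
2S(AA')-2S(A)=I(A':B'|A)\geq0
$$
by strong subadditivity \cite{LR73}. Here $S(A)=h(p/2)$, and equality holds if $A'$ is in a pure state. This identifies the minimum.

At a minimizer, the decomposition of \cite{HJPW} applies to the qubit $A$. If it had two summands, the marginal on $A\otimes(A'B')$ would be separable. This is impossible: the partial transpose of that marginal has a zero diagonal entry at $\ket1f_0$, and a non-zero entry between $\ket1f_0$ and $\ket0f_1$. So there is one summand, and either $L_1$ or $R_1$ is one dimensional.

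In the first case $S(AA')=S(A)+S(A')$. Thus $A'$ is in a pure state, and $(\log\Psi_{AA'})\Psi=(\log\Psi_A)\Psi$. In the second case $B'$ is uncorrelated with $A$, and hence with $B$. Thus $B'$ is in a pure state, and
$$
(\log\Psi_{AA'})\Psi=(\log\Psi_{BB'})\Psi=(\log\Psi_B)\Psi\ .
$$
In both cases this vector lies in $\C^4\otimes{\rm span}(f_0,f_1)$. At $y=0$, $\partial_y\Psi$ lies in $\C^4\otimes{\rm span}(f_2,f_3)$. Therefore \eqref{DERIV} vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ONECOPY}]
Consider qubits first. Let $y_k\downarrow0$, and let $f^k$ minimize $F(y_k,\cdot)$. After passing to a subsequence, $f^k$ converges to a minimizer of $F(0,\cdot)$. By the Mean Value Theorem and Lemma~\ref{RIGID}, for some $\xi_k\in(0,y_k)$,
$$
F(y_k,f^k)=F(0,f^k)+y_k\,\partial_yF(\xi_k,f^k)\geq h(p/2)-o(y_k)\ .
$$
Since the sequence was arbitrary and $h(r)=h(p/2)+O(q)$, we get $E_P(\rho_{p,q})\geq h(r)-o(\sqrt q)$.

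Now take a Fermionic purification, and apply the Jordan-Wigner transformation with the modes in the order $A',A,B,B'$. The state has definite parity, and the blocks $A'A$ and $AB$ are contiguous, so their marginals are unchanged. The result is a qubit purification with the same entanglement, and the lower bound therefore holds for Fermions too.

In both cases $E_P(\rho_{p,q})\le h(r)$. Comparison with \eqref{GAIN} completes the proof.
\end{proof}

\appendix

\section{Proof of the normal form}\label{NORMAL}

\begin{proof}[Proof of Lemma~\ref{NF}]
Let $z_1,\dots,z_{2n}$ be the modes $s_i$ and $d_i$, with occupations $\nu_k$. Let $C$ have $N$ modes, and put $\cV=\cV_{AB}\oplus\cV_C$. Since $\Psi$ is the vacuum of a canonical family, $\cV\Psi$ has dimension $2n+N$. Each of its vectors has the form $z\Psi$ with $z^*\Psi=0$. Since the marginal on $AB$ is faithful, no non-zero element of $\cV_{AB}$ annihilates $\Psi$.

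We first show that $\cV_C\Psi=\cV\Psi$. Suppose that $z^*\Psi=0$ and that $z\Psi$ is orthogonal to $\cV_C\Psi$. For $y\in\cV_C$, the scalar $z^*y-\e yz^*$ equals $\Psi(z^*y)=0$. Hence $z\in\cV_{AB}$, and so $z=0$.

The elements of $\cV_C$ that annihilate $\Psi$ therefore form a space of dimension $N-2n$. On it, $xy-\e yx$ vanishes and $xy^*-\e y^*x$ is positive definite. So it has a basis $\{e_l\}$ satisfying \eqref{CR}. Let $\cV'\subset\cV_C$ consist of the $y$ with $yx=\e xy$ whenever $x$ is one of the $e_l$ or $e_l^*$. This space is closed under adjoints and has dimension $4n$. The modes $e_l$ are uncorrelated with $\cV'$ and with $\cV_{AB}$. By counting dimensions, both $\cV'\Psi$ and $\cV_{AB}\Psi$ equal the orthogonal complement in $\cV\Psi$ of the vectors $e_l^*\Psi$.

Put $m_k=\sqrt{\nu_k/(1+\e\nu_k)}$, and define $c_k\in\cV'$ by $c_k\Psi=\e m_kz_k^*\Psi$. For $x\in\cV_{AB}$,
$$
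\langle x\Psi,c_k^*\Psi\rangle=\e\,\Psi(c_k^*x^*)=m_k\Psi(z_kx^*)=m_k^{-1}\Psi(x^*z_k)\ .
$$
Hence $c_k^*\Psi=m_k^{-1}z_k\Psi$. The formulas for $c_k\Psi$ and $c_k^*\Psi$ determine all the two-point functions:
\begin{gather*}
\Psi(c_k^*c_l)=\nu_k\delta_{k,l}\ ,\qquad\Psi(c_kc_l^*)=(1+\e\nu_k)\delta_{k,l}\ ,\qquad\Psi(c_kc_l)=0\ ,\\
\Psi(c_kz_l)=\kappa_{\nu_k}\delta_{k,l}\ ,\qquad\Psi(c_kz_l^*)=0\ .
\end{gather*}
The left sides of \eqref{CR} are scalars for any elements of $\cV$, so these values show that the $c_k$ satisfy \eqref{CR}. They are the required modes $u_i$ and $v_i$.
\end{proof}

\end{document}
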